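\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title{Dynamical Jahn-Teller Effect in the Spherical Model of C$_{60}^+$:
Zero-Point Motion and the Strong-Coupling Ground State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strong-coupling ground state of an $L=2$ hole coupled
linearly to quadrupolar and hexadecapolar vibrations. For $g_4\neq0$ the
classical trough is flat and carries a Berry phase of $\pi$. We prove that,
whatever the ratio of the two nonzero couplings, the ground level is a quintet
if $\omega_4>\omega_2$ and a singlet if $\omega_4<\omega_2$. The choice is made
by the zero-point energy, which we evaluate for any number of modes. This
overturns the phase diagram proposed for the model at unequal frequencies. In
the crossover region a single boundary separates the two phases. At equal
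frequencies we obtain the exact limiting operator, an exact criterion for the
ground state, and explicit bounds on the critical coupling ratios. For $g_4=0$
the limiting motion is not a free rotation, and its $L=0$ levels are found in
closed form.
\end{abstract}

\maketitle

\section{Introduction}

The symmetry of the lowest vibronic level is the most basic property of a
dynamical Jahn-Teller (JT) center. In most linear systems it coincides with that
of the electronic level. This is usually attributed to the sign change, or Berry
phase, of the adiabatic state around the manifold of classical minima
\cite{LH,Ham}. The level ordering has recently been proved at all couplings for
the doublet \cite{Iwahara}, and the Berry-phase argument has been formulated for
all models of maximal continuous symmetry \cite{Ribeiro}.

The fullerene cation is a harder test. De Los Rios, Manini and Tosatti
\cite{DMT} described it by the spherical model
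${\cal D}^{(2)}\otimes({\cal D}^{(2)}\oplus{\cal D}^{(4)})$, with frequencies
$\omega_2,\omega_4$ and couplings $g_2,g_4$. They found a flat trough, with a
Berry phase whenever $g_4\neq0$. They quantized the SO(5)-symmetric case
$\omega_2=\omega_4$, $g_2=g_4$, obtained a quintet ground state, and expected a
similar spectrum for unequal parameters. For $g_4=0$ they found a singlet, as
did Moate {\em et al.} \cite{Moate} in the icosahedral version. Other
single-mode models with this behavior were studied in Ref.~\cite{MD}.

De Los Rios and Manini \cite{DM} then observed that the singlet survives at
small $g_4$, so that it can coexist with a Berry phase. They drew a qualitative
phase diagram in the $(g_2,g_4)$ plane at fixed frequencies, in which the
singlet-quintet boundary approaches a straight line of finite slope. That
diagram rests on interpolation between limiting cases and on some truncated
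diagonalizations. To our knowledge it is still the most complete description of
the model. Here we derive the strong-coupling diagram with controlled errors.

We allow any finite number of modes, and set $\hbar=1$. The real traceless
symmetric $5\times5$ matrices split under SO(3) into subspaces of angular
momentum $\ell=2$ and $\ell=4$, with projectors $\Pi_\ell$. The mass-weighted
coordinate of mode $j$ is a matrix $Q_j$ in the subspace $\ell_j$, with
$|Q_j|^2=\tr Q_j^2$. The one-hole Hamiltonian is
\begin{equation}
H=\sum_j\Big[-\tfrac12\Delta_j+\tfrac12\omega_j^2|Q_j|^2
-g\,\omega_j\sqrt{a_j}\;Q_j\Big],
\label{H}
\end{equation}
where the last term acts on the hole. Strong coupling means $g\to\infty$ at
fixed $a_j>0$. The couplings of Ref.~\cite{DMT} are given by
$g_j^2\omega_j=2g^2a_j$. From now on $L$ is the total vibronic angular momentum,
and degeneracies exclude spin. At weak coupling the ground level is the $L=2$
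quintet of the bare hole. At strong coupling we prove the following.

(a) {\em Unequal frequencies.} Take one mode of each kind, with any fixed ratio
$0<g_4/g_2<\infty$. For all sufficiently large $g$, the ground level is exactly
one $L=2$ quintet if $\omega_4>\omega_2$, and a nondegenerate $L=0$ state if
$\omega_4<\omega_2$. The same holds for many modes if all $\ell=4$ frequencies
lie above, respectively below, all $\ell=2$ frequencies. The low-lying levels
are those of a rigid top, Eqs.~(\ref{top}) and (\ref{linear}).

(b) {\em Crossover.} Let $\omega_4\to\omega_2$ as $g\to\infty$, with the scaled
detuning $\tau$ of Eq.~(\ref{tau}) fixed. For each coupling ratio there is a
unique $\tau_c$ such that the ground level is a singlet for $\tau<\tau_c$ and a
quintet for $\tau>\tau_c$.

(c) {\em Equal frequencies.} The limiting spectrum is that of the explicit form
(\ref{form}) with $P=0$. The ground level is a quintet if $g_4/g_2\ge1/6$ and a
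singlet if $g_4/g_2\le1/17$. In between, it is decided by comparing two
one-dimensional eigenvalues, which coincide at only finitely many ratios.

(d) {\em A single quadrupolar mode.} For $g_4=0$ the ground state is a singlet,
and the $L=0$ levels are given by Eq.~(\ref{exact}). They differ from the
free-rotor levels expected in Ref.~\cite{DMT}.

The mechanism behind (a), the lifting of an accidental classical degeneracy by
fluctuations, is known as order by disorder in magnetism \cite{OBD} and as
miniwell localization in semiclassical analysis \cite{HS}. It was remarked in
Ref.~\cite{DM} that unequal frequencies can warp a JT trough, but the
ground-state symmetry was expected to withstand weak warping.

Section~\ref{sec:trough} describes the trough and computes its zero-point
energy. Section~\ref{sec:quant} reduces $H$ to an operator on the electronic
sphere. Results (a)--(d) are derived, in this order, in Sect.~\ref{sec:gs}, and
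their consequences are discussed in Sect.~\ref{sec:disc}.

\section{Geometry of the Jahn-Teller manifold and its zero-point energy}
\label{sec:trough}

\subsection{The real representation}

We represent real hole states by traceless symmetric $3\times3$ matrices $\eta$,
with $|\eta|^2=\tr\eta^2$. The normalized ones form the electronic sphere $S^4$.
As in Bohr's description of quadrupole shapes \cite{Bohr}, a rotation brings
$\eta$ to diagonal form, with entries
\begin{equation}
\eta_k=\sqrt{2/3}\,\sin\theta_k,\qquad \theta_k=\theta+2\pi k/3,\qquad
|\theta|\le\pi/6 .
\end{equation}
We write $x=\sin3\theta$. The state $\theta=0$ is biaxial, like $d_{x^2-y^2}$,
and the states $\theta=\pm\pi/6$ are uniaxial, like $d_{z^2}$. An orthonormal
tangent frame consists of $v_0=\partial_\theta\eta$ and the normalized
off-diagonal matrices $v_1,v_2,v_3$ (of types $23$, $31$, $12$). A rotation
about axis $k$ moves $\eta$ along $v_k$ with speed $2|\cos\theta_k|$.

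The $\ell=2$ subspace consists of the matrices $S_\nu$ defined by
$\langle\eta|S_\nu|\eta'\rangle=\tr(\nu\eta\eta')$, with $\nu$ traceless and
symmetric. For diagonal $\nu$, the eigenvalues of $S_\nu$ are
\begin{equation}
\pm|\nu|/\sqrt6\ \ \hbox{(on diagonal states)},\qquad
-\nu_k/2\ \ \hbox{(on $v_k$)}.
\label{Snu}
\end{equation}
Thus $\tr S_\nu^2=\frac7{12}|\nu|^2$. With a subscript $0$ for the traceless
part, it follows that
\begin{equation}
\big|\Pi_2(|\eta\rangle\langle v|+|v\rangle\langle\eta|)\big|^2
=\tfrac{12}{7}\,|(\eta v+v\eta)_0|^2 .
\label{proj}
\end{equation}
Setting $v=\eta$ and using $\tr\eta^4=\frac12$, we get
$|\Pi_2(|\eta\rangle\langle\eta|)|^2=\frac27$, and hence
$|\Pi_4(|\eta\rangle\langle\eta|)|^2=1-\frac15-\frac27=\frac{18}{35}$. For
$v=v_0$ and $v=v_k$, the value of (\ref{proj}) is $\frac87$ and
$\frac87\sin^2\theta_k$. In each case the $\ell=4$ part makes up the total, $2$.

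For weights $p_2\ge0$, $p_4>0$, define a metric on $S^4$ by
$G[p]=\sum_\ell p_\ell\,|\Pi_\ell\,d(|\eta\rangle\langle\eta|)|^2$. The four
frame vectors carry different characters of the stabilizer $D_2$, so this
metric is diagonal:
\begin{gather}
G[p]=M\,{\rm diag}(1,m_1,m_2,m_3),\qquad m_k=1-\kappa\cos^2\theta_k,\nonumber\\
M=\tfrac27(4p_2+3p_4),\qquad
\kappa=\frac{4(p_2-p_4)}{4p_2+3p_4}\in[-\tfrac43,1).
\label{metric}
\end{gather}
The elementary symmetric functions of the $\cos^2\theta_k$ are $\frac32$,
$\frac9{16}$ and $(1-x^2)/16$. Therefore
\begin{equation}
m_1m_2m_3=\frac{(1-\kappa)(4-\kappa)^2}{16}\,(1+bx^2),\qquad
b=\frac{\kappa^3}{(1-\kappa)(4-\kappa)^2}.
\label{det}
\end{equation}
As a function of $t=p_4/p_2$,
\begin{equation}
b(t)=\frac{4(1-t)^3}{7t(3+4t)^2},\qquad
b'(t)=-\frac{12(1-t)^2(1+6t)}{7t^2(3+4t)^3}.
\label{b}
\end{equation}
So $b(t)$ decreases strictly from $+\infty$ to $-1/28$.

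We shall need three sets of weights, each summed over the modes with
$\ell_j=\ell$:
\begin{equation}
A_\ell=\sum a_j,\qquad B_\ell=\sum\frac{a_j}{\omega_j^2},\qquad
F_\ell(\xi)=\sum\frac{a_j\,\xi^2}{\xi^2+\omega_j^2}.
\end{equation}
Until Sect.~\ref{sec:22} we assume $A_4>0$.

\subsection{The Born-Oppenheimer minima}

We minimize first at fixed electronic state, following Refs.~\cite{OP,DMT}. Let
$\Omega={\rm diag}(\omega_j)$, and define
$Y_j(\eta)=\sqrt{a_j}\,\Pi_{\ell_j}(|\eta\rangle\langle\eta|)$ and
$X=\Omega^{-1}Y$. Both $|X|$ and $|Y|$ are constant on $S^4$. The potential
energy of (\ref{H}) in the state $\eta$ is
\begin{equation}
E_{JT}+\tfrac12|\Omega Q-gY(\eta)|^2,\qquad
E_{JT}=-\tfrac{g^2}{35}(5A_2+9A_4).
\label{pot}
\end{equation}
Measured from $E_{JT}$, the lowest sheet is therefore
\begin{equation}
U(Q)=\tfrac12\,{\rm dist}\big(\Omega Q,\ gY(S^4)\big)^2 .
\label{U}
\end{equation}
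The trough is $gX(S^4)$. The metrics induced by $Y$ and $X$ are $G[A]$ and
$G[B]$.

These maps obey an exact chord formula. Write $Y(\eta)=Y(\eta,\eta)$ with $Y$
symmetric and bilinear, and let $v\perp\eta$. Expanding
$|Y(\eta+tv)|^2=|Y(\eta)|^2(1+t^2|v|^2)^2$ in $t$ gives
\[
Y(\eta)\cdot Y(\eta,v)=0,\qquad
Y(\eta)\cdot Y(v)=|Y(\eta)|^2|v|^2-2|Y(\eta,v)|^2 .
\]
The same relations hold for $X$. For $\eta'=\sqrt{1-|v|^2}\,\eta+v$ they yield
\begin{equation}
|Y(\eta')-Y(\eta)|^2=G[A]_\eta(v,v),\qquad
|X(\eta')-X(\eta)|^2=G[B]_\eta(v,v).
\label{chord}
\end{equation}

Both metrics are positive definite. Hence $X$ identifies only $\eta$ and
$-\eta$, and the trough is an embedded projective space ${\mathbb{RP}}^4$. By
(\ref{pot}) and (\ref{chord}), the lowest sheet lies at least $\frac37A_4g^2$
below the others along the whole trough. The Berry phase $\pi$ of
Ref.~\cite{DMT} is thus present for all $A_4>0$, and nuclear wave functions must
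be odd in $\eta$.

\subsection{Does the trough stay flat?}

Let $\Pi_T$ project on the tangent space of $Y(S^4)$. By (\ref{U}), the Hessian
of $U$ on the trough is $\Omega(1-\Pi_T)\Omega$. The zero-point energy $Z$ is
half the sum of the square roots of its eigenvalues. In the many-mode doublet
and triplet problems of Ref.~\cite{MT}, symmetry makes $Z$ constant. Here it
depends on $\theta$.

Sylvester's determinant identity gives
\[
\frac{\det(\xi^2+\Omega^2-\Omega\Pi_T\Omega)}{\det(\xi^2+\Omega^2)}
={\det}_T\Big(\Pi_T\frac{\xi^2}{\xi^2+\Omega^2}\Pi_T\Big)
=\frac{\det G[F(\xi)]}{\det G[A]} .
\]
We take logarithms and integrate, using
$\int_0^\infty\ln\frac{\xi^2+\omega'^2}{\xi^2+\omega^2}\,d\xi=\pi(\omega'-\omega)$.
With (\ref{det}), $r=A_4/A_2$ and $r_\xi=F_4(\xi)/F_2(\xi)$, the result is
\begin{equation}
Z(\theta)-Z(0)=\frac1{2\pi}\int_0^\infty
\ln\frac{1+b(r_\xi)\,x^2}{1+b(r)\,x^2}\;d\xi .
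\label{Z}
\end{equation}
The derivative of the integrand with respect to $x^2$ has the sign of
$b(r_\xi)-b(r)$, which by (\ref{b}) is the sign of $r-r_\xi$.

Suppose both kinds of modes are present. If every $\ell=4$ frequency exceeds
every $\ell=2$ frequency, then $r_\xi<r$ for all $\xi>0$, and $dZ/d(x^2)>0$ on
$0\le x^2\le1$. The opposite ordering reverses the sign. Consequently $Z$ has a
unique, nondegenerate minimum $\theta_*$ in $[0,\pi/6]$:
\begin{equation}
\theta_*=0\quad(\omega_4>\omega_2),\qquad
\theta_*=\pi/6\quad(\omega_4<\omega_2).
\label{select}
\end{equation}
This warping is of order $g^0$, whereas the kinetic energy along the trough is
of order $g^{-2}$.

\section{Semiclassical quantization with controlled error}
\label{sec:quant}

From here on $G=G[B]$, and $M,\kappa,m_k,b$ refer to this metric. Traces and
determinants of $G$ are taken relative to the round metric. Let $\II$ be the
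second fundamental form of $X(S^4)$ and ${\bf h}$ its trace, and put
\begin{equation}
W_{\rm geo}=\tfrac18\big(|{\bf h}|^2-2|\II|^2\big)+\tfrac12\tr G^{-1}.
\label{Wgeo}
\end{equation}
The two terms are the curvature potential of constrained motion
\cite{constrained} and the Born-Huang potential. The letters $c,C$ denote
positive constants independent of $g$.

We use the standard harmonic approximation \cite{Simon}. For a smooth confining
potential $z$ with a unique nondegenerate minimum, the $n$th level of
$-\Delta+tz$ is $t\min z+\sqrt t\,(\mu_n+o(1))$ as $t\to\infty$, where $\mu_n$
is the $n$th level of the oscillator at the minimum.

\subsection{Reduction to the electronic sphere}

We show that the low-lying levels are those of
\begin{equation}
H_{\rm eff}=g^{-2}\big(-\tfrac12\Delta_G+W_{\rm geo}+\widetilde W\big)+Z
\label{Heff}
\end{equation}
acting on odd functions on $S^4$. Here $\widetilde W$ is smooth, even and
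rotation invariant. It is independent of $g$, is continuous in
$(a_j,\omega_j)$, and vanishes when all frequencies are equal.

Precisely, restrict both operators to any set of angular momenta containing
some $L\neq1$ (functions on $S^4$ have no $L=1$ component). Then for each fixed
$n$, their $n$th eigenvalues $E_n$ and $e_n$ satisfy
\begin{equation}
E_n=E_{JT}+e_n+O(g^{-3}),
\label{reduction}
\end{equation}
locally uniformly in $(a_j,\omega_j)$. The argument adapts the adiabatic theory
of constrained systems \cite{constrained} to a matrix potential. It compares
quadratic forms, and every step commutes with rotations.

(i) {\em Removing the upper sheets.} Take a tube of radius $\delta g$ about the
trough, with $\delta$ small and fixed. In the tube $U$ is smooth, the electronic
gap is at least $cg^2$, and the lowest eigenvector $\pm e(Q)$ has derivatives
$\nabla^ne=O(g^{-n})$. Outside the tube of half that radius, $U\ge cg^2$.

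Choose a partition $\chi_1^2+\chi_2^2=1$ varying only between the two radii,
with $\chi_1=1$ on the inner tube. The localization error
$\frac12\sum|\nabla\chi_i|^2$ is at most $Cg^{-4}U$, and the outer piece
$\chi_2\Psi$ has energy at least $cg^2$ above $E_{JT}$. Write the inner piece as
$\psi e+\Psi^\perp$, with $\Psi^\perp\perp e$ pointwise. Using
$e\cdot\nabla\Psi^\perp=-\nabla e\cdot\Psi^\perp$ and one integration by parts,
the kinetic cross term is bounded by
\[
Cg^{-1}\|\psi\|_{H^1}\|\Psi^\perp\|
\le\tfrac12cg^2\|\Psi^\perp\|^2+C'g^{-4}\|\psi\|_{H^1}^2 .
\]
The gap absorbs the first term. By the min-max principle, the bounded levels of
$H-E_{JT}$ agree up to $O(g^{-4})$ with those of
$-\frac12\Delta+U+\frac12|\nabla e|^2$. This operator acts on odd functions on
the double cover of the tube, with Dirichlet boundary conditions.

(ii) {\em Normal coordinates.} Put $Q=gX(\eta)+y$, with $y$ normal to the
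trough. The Jacobian is proportional to $J=\det(1-y\cdot\II/g)$. For
$\varphi=J^{1/2}\psi$, the energy becomes
\begin{equation}
\int\Big[\frac{G_y^{ij}D_i\varphi D_j\varphi}{2g^2}
+\tfrac12|\nabla_y\varphi|^2+\big(U+g^{-2}W_0(\eta,y/g)\big)\varphi^2\Big]
dy\,d{\rm vol}_G .
\label{tube}
\end{equation}
Here $D$ is the derivative along the trough with $y$ parallel transported,
$G_y^{ij}$ is a smooth function of $(\eta,y/g)$ equal to $G^{ij}$ at $y=0$, and
$W_0$ is smooth. The function $W_0$ collects the term $\frac12|\nabla e|^2$ and
the derivatives of $J$. At $y=0$ the latter contribute
$\frac12g^2\Delta_yJ^{1/2}=\frac18(|{\bf h}|^2-2|\II|^2)$.

Let $k_\eta$ be the operator in $y$ defined by the last two terms of
(\ref{tube}). We have $U\ge c|y|^2$, and
$U=U_2+g^{-1}U_3+g^{-2}U_4+O(g^{-3}|y|^5)$ with $U_n$ homogeneous of degree $n$.
Start from the Gaussian ground state $\Phi_0$ of $-\frac12\Delta_y+U_2$, whose
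energy is $Z$. Add the first two perturbative corrections, which are polynomials
times $\Phi_0$, then cut off at the wall and normalize. The first-order energy
shift vanishes by parity. We obtain a function $\Phi$, smooth and even in
$\eta$, and a smooth $W_1(\eta)$, such that
\[
\|(k_\eta-Z-g^{-2}W_1)\Phi\|=O(g^{-3}).
\]
By the harmonic approximation, $k_\eta\ge Z+c$ on the complement of $\Phi$,
uniformly in $\eta$.

(iii) {\em Removing the normal excitations.} Write
$\varphi=f(\eta)\Phi+\varphi^\perp$, with $\varphi^\perp\perp\Phi$ for each
$\eta$, and let brackets denote integration over $y$. Since $\Phi_0$ is even in
$y$ and $\langle\Phi,D\Phi\rangle=0$,
\[
\langle\Phi,G_y^{ij}\Phi\rangle=G^{ij}+O(g^{-2}),\qquad
\langle\Phi,G_y^{ij}D_j\Phi\rangle=O(g^{-1}),
\]
and these estimates may be differentiated in $\eta$. We integrate the term in
$f\,\partial_if$ by parts. The energy of $f\Phi$ is then the form of
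(\ref{Heff}), with
\[
W_{\rm geo}+\widetilde W=W_1+\tfrac12G^{ij}\langle D_i\Phi_0,D_j\Phi_0\rangle,
\]
up to an error
\begin{equation}
C\big(g^{-4}\|\nabla f\|^2+g^{-3}\|f\|^2\big).
\label{err}
\end{equation}

In the cross term containing $\partial_if$ we use
$\langle\Phi,D\varphi^\perp\rangle=-\langle D\Phi,\varphi^\perp\rangle$. In the
one containing $fD\Phi$ we integrate by parts. All cross terms together are then
at most
\[
Cg^{-2}\|f\|_{H^1}\big(\|\varphi^\perp\|+g^{-1}\|D\varphi^\perp\|\big).
\]
The energy of $\varphi^\perp$ exceeds $(\min Z)\|\varphi^\perp\|^2$ by at least
$c(\|\varphi^\perp\|^2+g^{-2}\|D\varphi^\perp\|^2)$. Half of this excess absorbs
the cross terms, at the price of another error of the form (\ref{err}).

Finally, $e_n=\min Z+O(g^{-1})$. To see this, use trial functions supported on
disjoint $\theta$ intervals whose length and distance from a minimum of $Z$ are
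of order $g^{-1/2}$. The block $\varphi^\perp$ therefore lies above $e_n$. The
error (\ref{err}) is bounded by the form of
$Cg^{-2}(H_{\rm eff}-\min Z)+C'g^{-3}$, so min-max gives (\ref{reduction}).

If all frequencies equal $\omega$, then (\ref{pot}) and (\ref{U}) give exactly
$U=\frac12\omega^2|y|^2$ and $e=\eta$. In that case $D\Phi_0=0$ and
$W_1=W_0(\eta,0)=W_{\rm geo}$, so $\widetilde W=0$.

\subsection{Cancellation of the geometric potentials}

There is no need to calculate $W_{\rm geo}$. Let $\rho=(\det G)^{-1/2}$, and let
$d\eta$ be the round measure. For smooth $f$ we expand in two ways, as $t\to0$,
the integral
\[
I=\frac1{(2\pi t)^2}\int_{\eta\cdot\eta'>0}(\eta\cdot\eta')\,
e^{-|X(\eta')-X(\eta)|^2/2t}f(\eta')\,d\eta' .
\]
In the variable $v$ of (\ref{chord}), $(\eta\cdot\eta')\,d\eta'=d^4v$ and the
exponent is exactly quadratic. With $\nabla_i\nabla_j$ the Hessian of the round
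sphere,
\[
I=\rho\,\big(f+\tfrac t2G^{ij}\nabla_i\nabla_jf\big)+o(t).
\]

Alternatively, write $d\eta'=\rho\,d{\rm vol}_G$ and use geodesic coordinates
$s$ for $G$. The usual expansions \cite{SWW} are
\[
|X(\eta')-X(\eta)|^2=|s|^2-\tfrac1{12}|\II(s,s)|^2+\dots,\qquad
d{\rm vol}_G=\big(1-\tfrac16{\rm Ric}(s,s)+\dots\big)d^4s,
\]
and $\eta\cdot\eta'=1-\frac12|d\eta(s)|^2+\dots$. The Gaussian mean of
$|\II(s,s)|^2$ is $t^2(|{\bf h}|^2+2|\II|^2)$. By the Gauss equation, the scalar
curvature is $|{\bf h}|^2-|\II|^2$. Collecting terms,
\[
I=\rho f+t\,\big(\tfrac12\Delta_G-W_{\rm geo}\big)(\rho f)+o(t).
\]

Comparison of the two expansions gives
\begin{equation}
\rho^{-1}\big(-\tfrac12\Delta_G+W_{\rm geo}\big)\rho
=-\tfrac12\,G^{ij}\nabla_i\nabla_j .
\label{cancel}
\end{equation}
In particular $\rho$ is a zero mode of $-\frac12\Delta_G+W_{\rm geo}$. The wave
function $\rho f$ therefore has squared norm $\int f^2\rho\,d\eta$ and energy
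$\frac12\int G^{ij}\partial_if\,\partial_jf\,\rho\,d\eta$. Only the constancy of
$|X|$ was used. The identity thus holds for every linear equal-frequency JT
system whose trough is a flat, embedded copy of the whole real projective space
of electronic states.

\subsection{The intrinsic frame}

A multiplet of functions on $S^4$ with angular momentum $L$ is described by a
vector $u(\theta)$ in the $D_2$-invariant subspace of ${\cal D}^{(L)}$. On this
subspace each $L_k^2$ has eigenvalues $K^2$ with $K$ even, and the quarter turn
$R_k$ about axis $k$ acts as $(-1)^{K/2}$. Since
$\eta(-\theta)=-R_3\eta(\theta)$, odd functions are described on
$0\le\theta\le\pi/6$ with the boundary condition
\begin{equation}
R_3u(0)=-u(0).
\label{bc}
\end{equation}
This condition is the whole effect of the Berry phase. At $\theta=\pi/6$ only
finite energy is required, since that orbit has codimension two.

By (\ref{metric}), (\ref{det}) and (\ref{cancel}), $2Mg^2H_{\rm eff}$ is
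equivalent to the form
\begin{gather}
{\cal E}_L[u]=\int_0^{\pi/6}\Big(|u'|^2+\sum_kc_k|L_ku|^2+P|u|^2\Big)w\,d\theta,
\label{form}\\
w=\frac{\cos3\theta}{\sqrt{1+bx^2}},\qquad
c_k=\frac1{4m_k\cos^2\theta_k}\ge\frac3{28},\qquad
P=2M(g^2Z+\widetilde W),\nonumber
\end{gather}
with $\|u\|^2=\int|u|^2w\,d\theta$. We call its lowest eigenvalue $\lambda_L$,
and write ${\cal L}=w^{-1}\partial_\theta w\,\partial_\theta$.

\section{The ground state and the effects of the Berry phase}
\label{sec:gs}

\subsection{The $2\otimes(2\oplus4)$ unequal frequencies case}
\label{sec:unequal}

Assume only that $Z$ has a unique minimum $\theta_*$ in $[0,\pi/6]$, and that it
is nondegenerate. Let $\phi$ be the normalized ground state of the scalar
operator $-{\cal L}+P$ with a Neumann condition at $0$, and let $\mu$ be its
energy. The harmonic approximation applies. The model oscillator lives on a
half-line if $\theta_*=0$, on a line if $\theta_*$ is interior, and is a radial
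planar one if $\theta_*=\pi/6$. Thus the gap above $\mu$ is of order $g$, and
$\phi^2w$ concentrates at $\theta_*$. If $\theta_*=0$, a Dirichlet condition
there also costs an energy of order $g$.

Call a constant $D_2$-invariant vector $v$ {\em allowed} if
\begin{equation}
R_3v=-v\quad(\theta_*=0),\qquad L_2v=0\quad(\theta_*=\pi/6),
\end{equation}
with no restriction for interior $\theta_*$. Note that $c_2$ diverges at
$\pi/6$, and that the $c_k$ are otherwise continuous. We claim that the levels
of ${\cal E}_L-\mu$ converge to the eigenvalues of
\begin{equation}
\sum_kc_k(\theta_*)L_k^2
\label{rotor}
\end{equation}
on the allowed vectors, and that all further levels tend to infinity. The term
$k=2$ is omitted if $\theta_*=\pi/6$.

For the upper bound take $u=\chi\phi v$, with $v$ allowed and $\chi$ a fixed
cutoff equal to $1$ near $\theta_*$. The cutoff costs
$\int\chi'^2\phi^2w\,d\theta\to0$. The rotational term converges to the
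expectation of (\ref{rotor}).

For the lower bound take normalized $u$ with ${\cal E}_L[u]-\mu$ bounded. The
diverging gap forces $u=\phi v+o(1)$ in norm along a subsequence, for some
constant $v$. Replacing $c_k$ by $\min(c_k,N)$ gives, for every $N$,
\[
\liminf\,({\cal E}_L[u]-\mu)\ge\sum_k\min(c_k(\theta_*),N)\,|L_kv|^2 .
\]
If $\theta_*=\pi/6$, letting $N\to\infty$ forces $L_2v=0$. If $\theta_*=0$, the
components with $R_3=+1$ obey a Dirichlet condition by (\ref{bc}), so they tend
to zero. Hence $v$ is allowed. Orthonormal $u$ give orthonormal $v$, and the
claim follows by min-max. Only finitely many $L$ matter below any given energy,
because $\lambda_L\ge\mu+\frac3{28}L(L+1)$.

The error in (\ref{reduction}) is smaller than the resulting spacings, which are
of order $g^{-2}$. Up to a common shift and an error $o(g^{-2})$, the levels of
$H$ for $\theta_*=0$ are therefore
\begin{equation}
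E_{LK}=\frac{L(L+1)-K^2}{2I_1}+\frac{K^2}{2I_3},\qquad
K=2,6,10,\dots,\quad L\ge K,
\label{top}
\end{equation}
with one multiplet for each $(L,K)$. The moments of inertia are
$I_1=\frac27g^2(3B_2+4B_4)$ and $I_3=8g^2B_4$. The lowest level is the quintet
$L=K=2$. For $\theta_*=\pi/6$ the levels are
\begin{equation}
E_L=\frac{L(L+1)}{2I},\qquad L=0,2,4,\dots,\qquad I=\tfrac67g^2(B_2+6B_4),
\label{linear}
\end{equation}
and the lowest is a singlet. Together with (\ref{select}), this proves (a).

For interior $\theta_*$, the lowest level of (\ref{rotor}) is again the unique
$L=0$ state. So for any set of modes, even with interlaced frequencies, a unique
nondegenerate minimum of (\ref{Z}) gives a quintet if it lies at $\theta=0$ and
a singlet otherwise.

\subsection{The crossover between singlet and quintet}

Take one mode of each kind, fix $a_2,a_4,\omega_2$, and let
$\omega_4\to\omega_2$ as $g\to\infty$. Define
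\begin{equation}
\zeta=\frac1{2\pi}\int_0^\infty[b(r_\xi)-b(r)]\,d\xi,\qquad
\tau=\lim_{g\to\infty}2Mg^2\zeta,
\label{tau}
\end{equation}
and suppose that $\tau$ is finite. Here
$r_\xi=r(\xi^2+\omega_2^2)/(\xi^2+\omega_4^2)$, so $\zeta$ increases strictly
with $\omega_4$ and vanishes at $\omega_4=\omega_2$. The integrand has one sign
and tends to zero uniformly. Also $\widetilde W\to0$ and $b\to b(r)$. By
(\ref{Z}), after subtracting a constant, the potential in (\ref{form}) converges
uniformly to
\[
P=\tau z,\qquad z=\frac{x^2}{1+bx^2}.
\]
The function $z$ increases strictly with $\theta$. By (\ref{reduction}), it
suffices to order the levels of this limiting form.

{\em Only $L=0$ and $L=2$ compete.} On $D_2$-invariant vectors the $R_k$
represent the transpositions of the permutation group $S_3$. The three
irreducible representations of $S_3$ occur at $L=0,2,3$. We have
\[
L_k^2\ge2(1-R_k),\qquad \sum_k\big[L_k^2-2(1-R_k)\big]\ge L(L+1)-12,
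\]
and the first inequality is an equality for $L=0,2,3$. Decompose $u$ under
$S_3$, which respects (\ref{bc}). For $L\ge4$ this gives
\[
\lambda_L\ge\min(\lambda_0,\lambda_2,\lambda_3)+\tfrac3{28}\,[L(L+1)-12].
\]
For $L=2$, $u$ is a plane vector and the rotational term is
\[
u\cdot Vu=4\sum_kc_k(n_k\cdot u)^2,
\]
where the $n_k$ are unit vectors at $120^\circ$ to each other. The boundary
condition is $u(0)\parallel n_3$. For $L=3$, $u$ is a scalar, free at $0$, with
potential $4\sum c_k$. Multiplying the $L=3$ ground state by $n_3$ gives an
$L=2$ trial function of lower energy, so $\lambda_2<\lambda_3$.

{\em Both competing levels are simple.} For $L=0$ we have a scalar Dirichlet
problem, with a unique positive ground state $f$. For $L=2$, let $\alpha,\beta$
be the components of $u$ along and across $n_3$. The off-diagonal entry of $V$
is $\pm\sqrt3(c_2-c_1)$. With $\sigma_k=\cos^2\theta_k$,
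\[
c_1^{-1}-c_2^{-1}=4(\sigma_1-\sigma_2)\,[1-\kappa(\sigma_1+\sigma_2)]>0
\qquad(0<\theta<\pi/6),
\]
because $\sigma_1>\sigma_2$ and $\sigma_1+\sigma_2\le\frac34$. The off-diagonal
entry thus has a fixed sign. By the Perron-Frobenius argument, the ground state
$u$ is unique and has no interior zero.

{\em They cross exactly once.} Suppose that $\lambda_0=\lambda_2=\lambda$ at
some $\tau$. Since $V$ is positive definite,
\[
{\cal L}|u|\ge\frac{u\cdot{\cal L}u}{|u|}>(P-\lambda)|u|,\qquad
{\cal L}f=(P-\lambda)f .
\]
The Wronskian $w\,(f|u|'-|u|f')$ is therefore strictly increasing. It vanishes
at $\pi/6$, where $w=0$, because the eigenfunctions are smooth on $S^4$. Hence
it is negative in the interior, and $|u|/f$ is strictly decreasing. The
normalized densities $|u|^2$ and $f^2$ then cross once, with $|u|^2$ the larger
at small $\theta$. The Hellmann-Feynman formula gives
\[
\frac{d}{d\tau}(\lambda_2-\lambda_0)=\int z\,(|u|^2-f^2)\,w\,d\theta<0 .
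\]
This holds at every zero of $\lambda_2-\lambda_0$, so there is at most one zero.
The argument of Sect.~\ref{sec:unequal}, with $\sqrt{|\tau|}$ in place of $g$,
shows that $\lambda_2-\lambda_0$ is positive as $\tau\to-\infty$ and negative as
$\tau\to+\infty$. There is therefore exactly one zero $\tau_c(r)$, which proves
(b).

\subsection{The $2\otimes(2\oplus4)$ equal frequencies case}

For $\omega_2=\omega_4=\omega$ we have $Z=5\omega$ and $\widetilde W=0$.
Equation (\ref{reduction}) becomes
\begin{equation}
E=E_{JT}+5\omega+\frac{7\omega\,\lambda}{2(4g_2^2+3g_4^2)}+O(g^{-3}),\qquad
\kappa=\frac{4(g_2^2-g_4^2)}{4g_2^2+3g_4^2},
\end{equation}
where $\lambda$ runs over the eigenvalues of (\ref{form}) with $P=0$. For
$g_2=g_4$ these are $l(l+3)$ with $l$ odd, the sequence of Ref.~\cite{DMT}. In
general, by the previous subsection, the ground level is a singlet if
$\lambda_0<\lambda_2$ and a quintet if $\lambda_2<\lambda_0$.

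In the variable $x\in[0,1]$, the measure is proportional to
$dx/\sqrt{1+bx^2}$, and
\[
{\cal L}=9\Big[(1-x^2)\partial_x^2-2x\,\partial_x
-\frac{bx(1-x^2)}{1+bx^2}\,\partial_x\Big].
\]
The symmetric functions used in (\ref{det}) also give
\[
T\equiv\sum_k\frac1{m_k}=\frac{T_0}{1+bx^2},\qquad
T_0=\frac{3(4-3\kappa)}{(1-\kappa)(4-\kappa)} .
\]
Lower bounds will come from Barta's comparison. If a positive function $s$ obeys
the boundary condition and $(-{\cal L}+V_0)s\ge\Lambda s$, then the lowest level
of $-{\cal L}+V_0$ is at least $\Lambda$. This follows by integrating against
the ground state.

{\em The quintet side.} The comparison function $s=x$ satisfies
\[
-{\cal L}x=\Big[18+\frac{9b(1-x^2)}{1+bx^2}\Big]x .
\]
Hence $\lambda_0\ge18$ for $\kappa\ge0$. For $\kappa<0$ we have $b\ge-1/28$, so
$\lambda_0>17$.

For $L=2$ we use the linear functions of $\eta$ as trial states. They have
$|u|=|u'|=1$ and $|L_ku|^2=4\cos^2\theta_k$, so that
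$\lambda_2\le1+\langle T\rangle$, where the mean is taken with weight $w$. For
$\kappa\le0$ this bound is at most $4$. For $\kappa>0$,
\[
\langle T\rangle=T_0\,\frac{\sqrt{b/(1+b)}}{{\rm arsinh}\sqrt b}.
\]
This mean increases with $\kappa$: the function $T$ increases pointwise, and the
weight shifts towards $x=0$, where $T$ is largest. At $g_4/g_2=1/6$ we have
$\kappa=20/21$, $b=125/64$ and $T_0=189/8$, so
\[
\langle T\rangle<23.625\times0.814/1.136<17 .
\]
Thus $\lambda_2<\lambda_0$ whenever $g_4/g_2\ge1/6$, including $g_2=0$.

{\em The singlet side.} For $0<g_4/g_2\le1/17$ we have $\kappa>0.99$ and
$\epsilon\equiv1/b<0.056$. The identity
\[
-{\cal L}x^2=36x^2-\frac{18\epsilon(1-x^2)}{x^2+\epsilon}
\]
shows that the trial function $x^2$ gives $\lambda_0<36$.

For $L=2$, note that $4c_3\ge1/m_3$ and $c_1,c_2\ge\kappa$. Also
\[
\frac1{m_1}+\frac1{m_2}\le\sec^2(\tfrac\pi6+\theta)+\sec^2(\tfrac\pi6-\theta)\le5,
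\qquad T\ge\frac9{x^2+\epsilon},
\]
the latter because $\epsilon T_0=3(4-\kappa)(4-3\kappa)/\kappa^3\ge9$. Since
$\sum_{k=1,2}(n_k\cdot u)^2=\frac12\alpha^2+\frac32\beta^2$, we obtain
\[
u\cdot Vu\ge\Big(\frac9{x^2+\epsilon}-5+2\kappa\Big)\alpha^2+6\kappa\beta^2 .
\]
The component $\beta$ obeys the same Dirichlet condition as the $L=0$ state. For
$\alpha$, which is free at $0$, take $s=x^2+3\epsilon+2\epsilon^2$. Then
\[
\Big(-{\cal L}+\frac9{x^2+\epsilon}\Big)s=36x^2+9+18\epsilon\ge39.1\,s .
\]
The last inequality is tightest at $x=1$, where it reads
$99.3\,\epsilon+78.2\,\epsilon^2\le5.9$ and holds for $\epsilon\le0.056$.
Therefore
\[
{\cal E}_2[u]\ge36.08\,\|\alpha\|^2+(\lambda_0+6\kappa)\|\beta\|^2,
\]
and $\lambda_2>\lambda_0$.

Finally, $\lambda_0$ and $\lambda_2$ are simple eigenvalues of forms that depend
analytically on $\kappa<1$. Their difference is analytic and not identically
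zero. It has finitely many zeros, and at least one, in $1/17<g_4/g_2<1/6$. This
proves (c) for $g_4>0$.

\subsection{The $2\otimes2$ case}
\label{sec:22}

For $g_4=0$ the electronic gap closes on the trough, so Sect.~\ref{sec:quant}
does not apply. We separate the radial motion directly. Write
$q=\sqrt{\omega_2}\,|Q|$ and $Q\propto S_\nu$ with $|\nu|=1$, and let
$R=g_2/\sqrt7$. After multiplying the wave function by $q^2$,
\[
\frac{H-E_{JT}}{\omega_2}=-\tfrac12\partial_q^2+\tfrac12(q-R)^2
+\frac{2-\Delta_\nu}{2q^2}+Rq\,N(\nu),\qquad N=1-\sqrt6\,S_\nu .
\]
Here $\Delta_\nu$ is the Laplacian on the unit sphere, and $N\ge0$ by
(\ref{Snu}). We claim that the levels of $2R^2[(H-E_{JT})/\omega_2-\frac12]$
converge to those of the form of $2-\Delta_\nu$, restricted to
$\Psi\in H^1(S^4;{\mathbb R}^5)$ with $N\Psi=0$.

For the upper bound, multiply such a $\Psi$ by the radial Gaussian, cut off at
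$|q-R|\sim\sqrt R$. For the lower bound, take normalized states of bounded
scaled energy. They lie asymptotically in the radial ground state. Let
$\Psi_R(\nu)$ be their overlap with the Gaussian over $|q-R|<\sqrt R$. By the
Cauchy-Schwarz inequality, the scaled energy is at least
\[
(1-o(1))\,\langle\Psi_R,(2-\Delta_\nu+2R^4N)\Psi_R\rangle .
\]
A subsequence of $\Psi_R$ thus converges weakly in $H^1$ and strongly in $L^2$,
to a limit annihilated by $N$. Lower semicontinuity and min-max prove the claim.

To evaluate the limit, put $\nu=\sqrt6\,(\eta^2)_0$, so that
$\nu_k=-\sqrt{2/3}\cos2\theta_k$. The range $0\le\theta\le\pi/6$ covers each
orbit of the $\nu$ sphere once. By (\ref{Snu}), $\eta$ spans the kernel of $N$
except on the two-dimensional tangency surface $\theta=0$. The round metric in
$\nu$ pulls back to $4\,{\rm diag}(1,\sin^2\theta_k)$. Hence
$|\nabla_\nu\eta|^2=\frac14(1+\sum_k\sin^{-2}\theta_k)=\frac14(1+9/x^2)$. For
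$\Psi=f\eta$, the limiting form is that of
\begin{equation}
-\Delta_\nu+\frac94\Big(1+\frac1{x^2}\Big),\qquad f\in H^1,\quad f/x\in L^2 .
\label{limit22}
\end{equation}
The complement of the tangency surface is connected. The ground state of
(\ref{limit22}) is therefore unique and positive, and so has $L=0$.

On invariant functions, with $y=x^2$, the measure is $dy$ and
$\Delta_\nu=9\,\partial_y\,y(1-y)\,\partial_y$. The operator (\ref{limit22})
sends $y^{n-1/2}$ to
\[
9n^2\,y^{n-1/2}-9n(n-1)\,y^{n-3/2},\qquad n=1,2,\dots
\]
These functions lie in the form domain and span a dense subspace, on which the
action is triangular. The $L=0$ eigenvalues are thus exactly $9n^2$, and
\begin{equation}
E^{L=0}_n=\omega_2\Big[-\frac{g_2^2}{14}+\frac12+\frac{63\,n^2}{2g_2^2}
+o(g_2^{-2})\Big].
\label{exact}
\end{equation}
This proves (d). In units of $\omega_2/2R^2$, the first two $L=0$ excitation
energies are $27$ and $72$. A free rotor on $S^4$ would give $18$ and $54$. The
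difference comes from the Born-Huang term, which is of the same order as the
kinetic energy and is not SO(5) invariant.

\section{Discussion}
\label{sec:disc}

All the models with $g_4\neq0$ have a flat trough of the same topology and the
same Berry phase. Away from equal frequencies, their strong-coupling ground
state is nevertheless fixed by the zero-point energy (\ref{Z}). We note three
consequences.

(i) {\em The phase diagram.} The estimates of Sect.~\ref{sec:unequal} are
uniform when $g_4/g_2$ stays in a compact subset of $(0,\infty)$. For
$\omega_2\neq\omega_4$, a singlet-quintet boundary can therefore reach infinity
only with $g_4/g_2\to0$ or $\infty$. An asymptote of finite nonzero slope, as
proposed in Ref.~\cite{DM}, is possible only at equal frequencies. If
$\omega_4<\omega_2$, the ground state changes symmetry along every ray with both
couplings nonzero. This includes $g_2=g_4$, arbitrarily close to the SO(5)
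model.

(ii) {\em Which Berry phase counts.} The relevant sign change is the one on the
orbit selected by $Z$. On the biaxial orbit a quarter turn carries $\eta$ into
$-\eta$, and this excludes $L=0$ from the lowest band. On every other orbit the
sign of $\det\eta$ distinguishes $\eta$ from $-\eta$, so the band starts with a
singlet.

(iii) {\em The icosahedral molecule.} At fixed large $g$ the ground level is
isolated. It keeps its degeneracy when the $\ell=4$ modes are split slightly
into $G_g\oplus H_g$, and becomes $A_u$ or $H_u$. We do not claim that real
C$_{60}^+$ lies in this regime. Indeed the selection can be very weak: for
$r=1$ and small detuning, Eqs.~(\ref{b}) and (\ref{tau}) give
$\zeta\simeq3(\omega_4-\omega_2)^3/(343\,\omega_2^2)$, so that it takes effect
only at very large $g$.

Two questions are left open. We have not estimated the coupling at which the
asymptotic ordering sets in. At exactly equal frequencies, we have not proved
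that the window $1/17<g_4/g_2<1/6$ contains only one critical ratio.

\end{document}
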